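# Convergent piecewise linear schemes with variable time steps for the mean curvature flow of closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze parametric finite element schemes with piecewise linear elements for the mean curvature flow of closed surfaces in $\mathbb R^3$. Dziuk's scheme is written as an explicit step multiplied by a stabilizing factor $\xi$, which approximates the identity to first order. Following an idea of Hou and Qiao, we replace $\xi$ by $\xi(2-\xi)$. With a mesh dependent mass form, this gives a linear two-step scheme with variable steps that dissipates a modified area and never produces a degenerate triangle. We prove that it converges with order $O(h+\tau^2)$ as long as the flow is smooth. No relation between $h$ and $\tau$, no remeshing and no assumption on the computed surfaces is needed. For Dziuk's original scheme we bound the error by a computable mesh indicator. This gives the order $O(h+\tau)$ if the computed angles stay bounded below, or if triangles are subdivided when necessary.

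## 1. Introduction

Interfaces driven by surface tension are often described by gradient flows of the area. The basic example is the mean curvature flow, in which a closed surface $\Gamma(t)\subset\mathbb R^3$ moves with the velocity
$$v=-H\nu=\Delta_{\Gamma(t)}x. \tag{1.1}$$
Here $\nu$ is the outer unit normal and $H$ is the sum of the principal curvatures. The area obeys the dissipation law
$$\frac{d}{dt}|\Gamma(t)|=-\int_{\Gamma(t)}H^2. \tag{1.2}$$
In 1990, Dziuk [7] proposed to approximate (1.1) by moving the vertices of a polyhedron, with one linear solve per step. This scheme and its descendants, such as [3, 13, 17, 22], are standard tools. It has remained open whether Dziuk's scheme, or any other parametric scheme with piecewise linear elements, converges for general closed surfaces. This is the question we address.

For linear elements, error estimates are known in special geometries, including curves [5, 8], graphs [4] and axisymmetric tori [2]. For general closed surfaces, the first convergence proof was given by Kovács, Li and Lubich [19]. They discretized additional evolution equations for $\nu$ and $H$ with elements of degree at least two. In [21], Li treated the semidiscrete version of Dziuk's method with degree at least six. Bai and Li [1] lowered the degree to three for the fully discrete method, under a coupling between $\tau$ and $h$. Recently, Huang et al. [16] proved the convergence of a method with tangential motion for degree $k\ge3$ and $\tau\le ch^k$. In [20], Lagrange multipliers were used to make the approach of [19] area decreasing. These analyses keep the computed surface close to an interpolant of the exact one in $W^{1,\infty}$ by inverse inequalities. Linear elements are not accurate enough for that argument.

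Our starting point is the work of Hou and Qiao [14] on phase field models. In their scheme, stability is provided by a scalar factor $\xi=1+O(\tau)$. It enters only through $\xi V(\xi)$, and for $V(\xi)=2-\xi$ one has
$$1-\xi V(\xi)=(1-\xi)^2. \tag{1.3}$$
A first order stabilization is therefore compatible with second order accuracy. They obtain both the energy law and the error estimate by testing with increments, and they handle the step ratio $\gamma$ by a splitting with the weight $\gamma^{3/2}$.

We carry this over to surfaces, where the role of $\xi$ is played by a discrete version of the operator $(1-\varepsilon\Delta_\Gamma)^{-1}$. The error is measured by the relative area that Fischer, Hensel, Laux and Simon [11] used for weak–strong uniqueness; see also [12]. For graphs, a quantity of this kind already appears in the analysis of Deckelnick and Dziuk [4]. It allows us to dispense with $W^{1,\infty}$ closeness altogether.

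We obtain two results. First, we construct a linear scheme on a fixed triangulation that dissipates a modified area (Theorem 2.2) and converges with order $O(h+\tau^2)$ on every interval where the flow is smooth (Theorem 4.4). To our knowledge, this is the first convergence theorem for a parametric method with linear elements on general closed surfaces. Second, we prove that Dziuk's original scheme converges with order $O(h+\tau)$, for arbitrary step ratios, unless its angles degenerate (Theorem 4.3). The condition on the angles can be dropped if subdivision is allowed. We do not prove that the unmodified scheme keeps its angles bounded below.

Section 2 presents the two schemes and their stability. Section 3 collects bounds for the relative area that hold on arbitrary polyhedral surfaces. The error estimates are proved in Section 4, and Section 5 contains some final remarks.

## 2. Stabilizing factor approach

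We begin with the notation. A *polyhedral surface* $\Gamma_h$ is a continuous map from a closed oriented triangulated surface into $\mathbb R^3$ that is affine and nondegenerate on each triangle. Self-intersections are allowed, and integrals count multiplicity. Functions on $\Gamma_h$ are functions on the underlying triangulated surface, so they are carried along when the vertices move.

We write $x$ for the position and $\mathbf n$ for the unit normal. The operators $\nabla$ and $\operatorname{div}$ are tangential, with $(\nabla\varphi)_{ij}=\nabla_j\varphi_i$, and $D$ is the derivative in $\mathbb R^3$. The derivatives along a positively oriented orthonormal tangent frame are $\partial_1,\partial_2$. Matrices carry the Frobenius norm. The inner product and norm of $L^2(\Gamma_h)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\varphi\|_1^2=\|\varphi\|^2+\|\nabla\varphi\|^2$. The space of continuous piecewise linear $\mathbb R^3$-valued functions is $S_h$, and $I_h$ is the nodal interpolation.

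For a triangle $K$ with diameter $h_K$ and area $|K|$, we set
$$R_K=\frac{h_K^3}{|K|},\qquad \eta^2=\sum_KR_K^2|K| .$$
The number $R_K$ dominates the circumradius, whose role in interpolation is studied in [18]. Since $|\partial_1Y\times\partial_2Y|\le\frac12|\nabla Y|^2$, the area of the surface $Y=x+w$ satisfies
$$\operatorname{Area}(x+w)\le|\Gamma_h|+\int\operatorname{div}w+\tfrac12\|\nabla w\|^2. \tag{2.1}$$

Let $\Gamma^n$, with position $X^n$, be the approximation at time $t_n$, and let $\tau_{n+1}=t_{n+1}-t_n$. Choose $\varepsilon>0$ and an inner product $m_n$ on $S_h$ with $m_n(\varphi,\varphi)\ge\|\varphi\|^2$. With all integrals taken over $\Gamma^n$, put
$$a_n(\varphi,\psi)=m_n(\varphi,\psi)+\varepsilon(\nabla\varphi,\nabla\psi).$$
The discrete curvature vector $\kappa^n\in S_h$ and the *stabilizing factor* $\xi_n:S_h\to S_h$ are defined by
$$m_n(\kappa^n,\psi)=-\int\operatorname{div}\psi,\qquad a_n(\xi_n\varphi,\psi)=m_n(\varphi,\psi)\qquad\forall\psi\in S_h .$$
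The operator $\xi_n$ is self-adjoint for $a_n$, and its spectrum lies in $(0,1]$. We use the velocity
$$v^n=\xi_nV(\xi_n)\kappa^n,\qquad V(\xi)=\begin{cases}1,&k=1,\\ 2-\xi,&k=2,\end{cases} \tag{2.2}$$
so that $1-\xi V(\xi)=(1-\xi)^k$. The form $\langle\varphi,\psi\rangle_n=a_n(V(\xi_n)^{-1}\varphi,\psi)$ is an inner product on $S_h$. Denoting its norm by $|\cdot|_n$, we have
$$\tfrac12a_n(\varphi,\varphi)\le|\varphi|_n^2\le a_n(\varphi,\varphi),\qquad \langle v^n,\varphi\rangle_n=-\int\operatorname{div}\varphi . \tag{2.3}$$
Thus $v^n$ is a negative gradient of the area for both choices of $V$.

### 2.1. A first order scheme

Take $k=1$, $m_n=(\cdot,\cdot)$, $\varepsilon=\tau_{n+1}$ and $X^{n+1}=X^n+\tau_{n+1}v^n$. This is exactly Dziuk's scheme
$$\Big(\frac{X^{n+1}-X^n}{\tau_{n+1}},\varphi\Big)+(\nabla X^{n+1},\nabla\varphi)=0\qquad\forall\varphi\in S_h. \tag{2.4}$$
From (2.1) and (2.3) we recover its well-known energy law
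$$|\Gamma^{n+1}|+\tau_{n+1}\|v^n\|^2\le|\Gamma^n|. \tag{2.5}$$
The squared areas of the new triangles are rational functions of $\tau_{n+1}$ that are positive at $0$. Hence only finitely many values of $\tau_{n+1}$ produce a degenerate triangle, and we assume that these are avoided. The steps are otherwise arbitrary, and $\tau$ denotes the largest one. For this scheme we also allow a conforming subdivision of the triangles before any step, which leaves the surface unchanged.

### 2.2. A second order scheme with variable steps

Now the triangulation is fixed. Let $h$ be the mesh size of $\Gamma^0$, and let $\tau$ be a prescribed maximal step. We take $k=2$ and
$$\varepsilon=100\tau,\qquad\lambda=h^2+\tau^4,\qquad d_K=\max\Big\{\frac{h_K}{h},\frac{h^2}{|K|}\Big\},$$
$$m_n(\varphi,\psi)=(\varphi,\psi)+\lambda h^2\sum_{K\subset\Gamma^n}d_K^{10}\,(\nabla\varphi:\nabla\psi)|_K,\qquad M_n=\lambda h^2\sum_{K\subset\Gamma^n}d_K^{10}. \tag{2.6}$$
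On a regular mesh, the added term is a perturbation of size $O(\lambda)$. It slows down the deformation of distorted triangles, in the spirit of the minimal deformation rate of Hu and Li [15]. Since $|K|\le h_K^2/2$, we have
$$d_K\ge1,\qquad R_K\le h\,d_K^4,\qquad \eta_n^2\le h^4\sum_Kd_K^7\le M_n, \tag{2.7}$$
where $\eta_n$ is the value of $\eta$ on $\Gamma^n$.

Let $\gamma_1=0$ and $\gamma_{n+1}=\tau_{n+1}/\tau_n$ for $n\ge1$. For a sequence $\varphi^n$, we write
$$\tilde\varphi^n=\Big(1+\frac{\gamma_{n+1}}2\Big)\varphi^n-\frac{\gamma_{n+1}}2\varphi^{n-1}$$
for the Adams–Bashforth combination. The second order scheme reads
$$X^{n+1}=X^n+\tau_{n+1}\tilde v^n,\qquad \tau_{n+1}=\min\Big\{\tau,\ \frac32\tau_n,\ \frac1{600\|\nabla v^n\|_{L^\infty(\Gamma^n)}}\Big\}. \tag{2.8}$$
For $n=0$, the entry $\frac32\tau_n$ is replaced by $\tau^{4/3}$. We call a step *capped* if it equals the last entry. The numerical constants have not been optimized.

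The next lemma is the counterpart of the $\gamma^{3/2}$ inequality used in [14].

**Lemma 2.1.** *The scheme (2.8) satisfies $|\nabla(X^{n+1}-X^n)|\le1/200$ on $\Gamma^n$. In particular, no triangle degenerates, and the norms $\|\cdot\|_1$ on consecutive surfaces are uniformly equivalent. For any sequence $\varphi^n\in S_h$, with $p_n=\tau_{n+1}|\varphi^n|_n^2$ and $p_{-1}=0$, we have*
$$\tau_{n+1}\langle\varphi^n,\tilde\varphi^n\rangle_n\ge p_n-0.7p_{n-1},\qquad \tau_{n+1}|\tilde\varphi^n|_n^2\le5(p_n+p_{n-1}), \tag{2.9}$$
$$\frac{\tau_{n+1}^2}{\varepsilon}\,a_n(\tilde\varphi^n,\tilde\varphi^n)\le0.1(p_n+p_{n-1}). \tag{2.10}$$

*Proof.* Let $\theta_K$ be the value of $|\nabla(X^{n+1}-X^n)|$ on $K$. If $\theta_K<1$, the affine map from $K$ to the new triangle $K'$ has singular values in $[1-\theta_K,1+\theta_K]$. Hence
$$|\nabla\varphi|_{K'}\le\frac{|\nabla\varphi|_K}{1-\theta_K},\qquad |K'|\le\frac{|K|}{(1-\theta_K)^2},\qquad d_{K'}\le\frac{d_K}{(1-\theta_K)^2}. \tag{2.11}$$
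By induction, (2.8) and (2.11) give
$$\theta_K\le\frac1{600}\Big(\frac74+\frac98\cdot\frac{200}{199}\Big)\le\frac1{200}.$$
Since $(199/200)^{22}\ge0.89>8/9$, it follows from (2.11) that $a_{n+1}\le\frac98a_n$ as quadratic forms. By (2.3), $|\varphi|_{n+1}\le\frac32|\varphi|_n$. With $\gamma=\gamma_{n+1}\le\frac32$, this yields
$$\tau_{n+1}^{1/2}\,\frac\gamma2\,|\varphi^{n-1}|_n\le\frac34\gamma^{3/2}p_{n-1}^{1/2}.$$
Young's inequality then gives
$$\tau_{n+1}\langle\varphi^n,\tilde\varphi^n\rangle_n\ge\Big(1+\frac\gamma2\Big)p_n-\frac38\gamma^{3/2}(p_n+p_{n-1}).$$
The first part of (2.9) follows because $\frac38\gamma^{3/2}\le\min\{\gamma/2,\,0.7\}$. The second part follows from the Cauchy–Schwarz inequality and $(\frac74)^2+\frac9{16}(\frac32)^3<5$. Finally, (2.10) follows from (2.9), (2.3) and $\tau_{n+1}\le\varepsilon/100$. ∎

**Theorem 2.2.** *For all $h,\tau>0$ and every polyhedral surface $\Gamma^0$, the scheme (2.8) is defined for all $n$, and $t_n\to\infty$. With $p_n=\tau_{n+1}|v^n|_n^2$ and $p_{-1}=0$, it satisfies*
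$$\Big(|\Gamma^{n+1}|+\frac34p_n\Big)-\Big(|\Gamma^n|+\frac34p_{n-1}\Big)\le-\frac15p_n. \tag{2.12}$$
*In particular, $|\Gamma^n|\le|\Gamma^0|$.*

*Proof.* We test (2.3) with the increment $\tau_{n+1}\tilde v^n$. By (2.1) and Lemma 2.1,
$$|\Gamma^{n+1}|-|\Gamma^n|\le-p_n+0.7p_{n-1}+0.05(p_n+p_{n-1}),$$
which is (2.12). Thus $\sum_np_n\le5|\Gamma^0|$. A capped step has
$$p_n\ge\tfrac12\tau_{n+1}\lambda h^2\|\nabla v^n\|^2_{L^\infty}\ge\frac{\lambda h^2}{2\cdot600^2\,\tau}.$$
So only finitely many steps are capped, and eventually $\tau_n=\tau$. ∎

One step of (2.8) is carried out as follows.

(i) Solve $a_n(v_1,\varphi)=-\int\operatorname{div}\varphi$ and then $a_n(v_2,\varphi)=m_n(v_1,\varphi)$ for all $\varphi\in S_h$.

(ii) Set $v^n=2v_1-v_2$, and evaluate $\tau_{n+1}$ and $X^{n+1}$ from (2.8).

Both solves use the same symmetric positive definite matrix, and the three components decouple. No step is ever rejected.

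*Remark 2.3.* For a differential filter $\xi$, the operator $2-\xi$ is known in turbulence modeling as the first van Cittert deconvolution [6]. What matters here, as in [14], is that it raises the order while the gradient structure (2.3) is kept.

## 3. Bounds for the relative area

Let $\Gamma(t)$, $0\le t\le T$, be a smooth flow (1.1) of closed connected embedded surfaces. Its signed distance $s(t,x)$ is smooth where $|s|<r_0$, for some $r_0>0$. Fix $\chi\in C_c^\infty(-r_0,r_0)$ with $\chi(0)=1$ and $0\le\chi(s)\le1-s^2/r_0^2$, and set $\zeta=\chi(s)Ds$, extended by zero.

Let $B(t,x)$ be a smooth compactly supported field with $B=-H\nu$ on $\Gamma(t)$. Its flow $\Phi_{t,t'}$ maps $\Gamma(t)$ onto $\Gamma(t')$. We write $A_1\lesssim A_2$ for $A_1\le CA_2$. In this section, $C$ depends on the exact flow and on the smooth fields involved, but never on $\Gamma_h$.

The flux of a field $Z$ through a surface $Y$ is
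$$r_Z(Y)=\int Z(Y)\cdot(\partial_1Y\times\partial_2Y).$$
On $\Gamma(t)$, the flux of $\zeta$ equals the area. As in [11], the *relative area* of $\Gamma_h$ is
$$\mathcal E(t,\Gamma_h)=|\Gamma_h|-r_{\zeta(t)}(x)=\int e,\qquad e=1-\zeta\cdot\mathbf n=\tfrac12|\mathbf n-\zeta|^2+\tfrac12\big(1-\chi(s)^2\big). \tag{3.1}$$
It controls the squared $L^2$ norms of the normal error $\mathbf n-\zeta$ and of the truncated distance $\min\{|s|,1\}$. Put
$$\mathcal N(t)=\{(y,\nu(t,y)):y\in\Gamma(t)\}\subset\mathbb R^3\times\mathbb S^2.$$

**Lemma 3.1.** *Let $f(x,\mathbf n)$ have bounded derivatives of orders zero to two, and let $f=0$ on $\mathcal N(t)$. Then $|f|\lesssim e^{1/2}$. If the differential of $f$ also vanishes on $\mathcal N(t)$, then $|f|\lesssim e$.*

*Proof.* If $|s|\ge r_0$, then $e=1$ and there is nothing to prove. Otherwise $s^2/r_0^2\le1-\chi\le2e$. The distance from $(x,\mathbf n)$ to $\mathcal N(t)$ is then at most $|s|+|\mathbf n-\zeta|+(1-\chi)\lesssim e^{1/2}$, and Taylor's formula applies. ∎

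In the next two lemmas, $\Gamma_h$ may also be the image of a polyhedral surface under a diffeomorphism of $\mathbb R^3$. All functions on it are continuous and piecewise smooth. The edge terms in Stokes' theorem cancel, so that
$$\int df\wedge dg=0,\qquad\text{and in particular}\qquad\int(\mathbf n_i\nabla_j-\mathbf n_j\nabla_i)f=0. \tag{3.2}$$
Let
$$L\varphi=\partial_1\varphi\times\partial_2x+\partial_1x\times\partial_2\varphi=(\operatorname{div}\varphi)\mathbf n-(\nabla\varphi)^T\mathbf n.$$
Taking $f=Z_i\varphi_j$ in (3.2) and summing over $i$ and $j$, we get
$$\int\big(Z\cdot L\varphi+\mathbf n\cdot DZ\,\varphi\big)=\int(\operatorname{tr}DZ)\,\varphi\cdot\mathbf n. \tag{3.3}$$
The first variation of $\mathcal E=\mathcal E(t,\Gamma_h)$ therefore has the two forms
$$\mathcal E'(\varphi)=\int\big((\mathbf n-\zeta)\cdot L\varphi-\mathbf n\cdot D\zeta\,\varphi\big)=\int\operatorname{div}\varphi-\int(\operatorname{tr}D\zeta)\,\varphi\cdot\mathbf n. \tag{3.4}$$
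For a smooth compactly supported field $Z(t,x)$, let $Z^\Delta$ denote a field of the same kind that equals $\Delta_{\Gamma(t)}Z$ on $\Gamma(t)$.

**Lemma 3.2.** *For every $\varphi$, we have*
$$|\mathcal E'(\varphi)|\lesssim\mathcal E^{1/2}\|\varphi\|_1, \tag{3.5}$$
$$\Big|\mathcal E'(\varphi)-\int\operatorname{div}\varphi-(B,\varphi)\Big|\lesssim\mathcal E^{1/2}\|\varphi\|, \tag{3.6}$$
$$|(\nabla Z,\nabla\varphi)+(Z^\Delta,\varphi)|\lesssim\mathcal E^{1/2}\|\varphi\|_1. \tag{3.7}$$

*Proof.* The function $\mathbf n-\zeta$ vanishes on $\mathcal N(t)$. So does $D\zeta^T\mathbf n$, because $|\zeta|^2$ is maximal on $\Gamma(t)$. Since $\operatorname{tr}D\zeta=H$ on $\Gamma(t)$, the same holds for $(\operatorname{tr}D\zeta)\mathbf n+B$. Lemma 3.1 and the two forms in (3.4) give (3.5) and (3.6).

For (3.7), we may take $Z$ and $\varphi$ scalar. Let $g$ be a smooth compactly supported extension of $\nabla_{\Gamma(t)}Z$, and let $P=I-\mathbf n\otimes\mathbf n$. By (3.4),
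$$\int\big(g\cdot\nabla\varphi+\varphi\operatorname{tr}(P\,Dg)\big)=\int\operatorname{div}(\varphi g)=\mathcal E'(\varphi g)+\int(\operatorname{tr}D\zeta)\,\varphi\,g\cdot\mathbf n .$$
The functions $g\cdot\mathbf n$, $P(DZ-g)$ and $\operatorname{tr}(P\,Dg)-Z^\Delta$ vanish on $\mathcal N(t)$. Now (3.7) follows from (3.5) and Lemma 3.1. ∎

We shall need Wente's inequality [23] in the form
$$\Big|\int f_1\,df_2\wedge df_3\Big|\le C\|\nabla f_1\|\,\|\nabla f_2\|\,\|\nabla f_3\|, \tag{3.8}$$
with an absolute constant. To see this, note that the image of $\Gamma_h$ under $f=(f_1,f_2,f_3)$ is an integral 2-cycle in $\mathbb R^3$ of mass $A\le\frac12\|\nabla f\|^2$. By the isoperimetric inequality [10, 4.2.10], it bounds an integral 3-current of mass at most $CA^{3/2}$. The integral in (3.8) is the signed volume of that current, so it is bounded by $C\|\nabla f\|^3$. Scaling each $f_i$ separately gives (3.8).

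**Lemma 3.3.** *For every $C^2$ field $Z$ and every $w$, we have*
$$\Big|r_Z(x+w)-r_Z(x)-\int(\operatorname{tr}DZ)\,w\cdot\mathbf n\Big|\lesssim\|Z\|_{C^2}\big(\|w\|\,\|w\|_1+\|w\|_1^3\big).$$

*Proof.* Let $\|Z\|_{C^2}=1$. We have
$$r_Z(x+w)=\int Z(x+w)\cdot(\mathbf n+Lw+\partial_1w\times\partial_2w).$$
By Taylor's formula and (3.3), the first two terms give $r_Z(x)+\int(\operatorname{tr}DZ)\,w\cdot\mathbf n$, up to $O(\|w\|\,\|w\|_1)$.

In the third term, write $Z(x+w)=Z(x)+f$. By (3.2),
$$\int Z_i\,dw_j\wedge dw_l=-\int w_j\,dZ_i\wedge dw_l,$$
so $Z(x)$ contributes $O(\|w\|\,\|\nabla w\|)$. Since $|\nabla f|\lesssim|w|+|\nabla w|$, the contribution of $f$ is $O(\|w\|_1^3)$ by (3.8). ∎

The main estimate of this section compares an arbitrary step with a step of the exact flow.

**Lemma 3.4.** *There is $c_0\in(0,1]$ with the following property. Let $\Gamma_h$ be a polyhedral surface, and let $\Gamma_h'$ be given by $\Phi_{t,t+\sigma}(x)+w$, where $0\le\sigma\le c_0$ and $\|w\|_1\le c_0$. Then*
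$$\mathcal E(t+\sigma,\Gamma_h')\le(1+C\sigma)\,\mathcal E(t,\Gamma_h)+\mathcal E'(w)+\tfrac34\|\nabla w\|^2+C\|w\|^2 ,$$
*where $\mathcal E'$ and the norms are taken on $\Gamma_h$ at time $t$.*

*Proof.* Write $\Phi=\Phi_{t,t+\sigma}$, $\Sigma=\Phi(\Gamma_h)$, $\mathbf N=\operatorname{cof}(D\Phi)\mathbf n$ and $\mathcal E=\mathcal E(t,\Gamma_h)$. Then $\mathcal E(t+\sigma,\Sigma)$ is the integral over $\Gamma_h$ of
$$\hat e(\sigma;x,\mathbf n)=|\mathbf N|-\zeta(t+\sigma,\Phi(x))\cdot\mathbf N .$$
For each $\sigma$, this function is smooth, nonnegative and zero on $\mathcal N(t)$. Hence its differential in $(x,\mathbf n)$ vanishes there. It follows that $\partial_\sigma\hat e$ and its differential also vanish on $\mathcal N(t)$. Lemma 3.1 gives $|\partial_\sigma\hat e|\lesssim e$, and so
$$\mathcal E(t+\sigma,\Sigma)\le(1+C\sigma)\mathcal E. \tag{3.9}$$

Let $\mathcal E'_\Sigma$ be the first variation on $\Sigma$ at time $t+\sigma$. The normal of $\Sigma$ is $\hat{\mathbf n}=\mathbf N/|\mathbf N|$, and
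$$\nabla_\Sigma w=(\nabla w)(D\Phi)^{-1}(I-\hat{\mathbf n}\otimes\hat{\mathbf n}).$$
Pulling back the first form in (3.4), we find
$$\mathcal E_\Sigma'(w)=\int_{\Gamma_h}\big(F_1(\sigma;x,\mathbf n):\nabla w+F_0(\sigma;x,\mathbf n)\cdot w\big),$$
with smooth coefficients that vanish on $\mathcal N(t)$ for every $\sigma$. Lemma 3.1, applied to $\partial_\sigma F_0$ and $\partial_\sigma F_1$, yields
$$|\mathcal E'_\Sigma(w)-\mathcal E'(w)|\lesssim\sigma\mathcal E^{1/2}\|w\|_1\lesssim\sigma\mathcal E+\sigma\|w\|_1^2. \tag{3.10}$$

Finally, we apply (2.1) and Lemma 3.3 on $\Sigma$. The norms on $\Sigma$ and $\Gamma_h$ agree up to a factor $1+C\sigma$, so
$$\mathcal E(t+\sigma,\Gamma_h')\le\mathcal E(t+\sigma,\Sigma)+\mathcal E'_\Sigma(w)+\big(\tfrac12+C\sigma\big)\|\nabla w\|^2+C\big(\|w\|\,\|w\|_1+\|w\|_1^3\big).$$
We insert (3.9) and (3.10), use Young's inequality, and take $c_0$ small. ∎

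## 4. Error analysis

The initial surface $\Gamma^0$ is a standard interpolant of $\Gamma(0)$. That is, its vertices lie on $\Gamma(0)$, its triangles satisfy $h_K\le h$ and $|K|\ge c_\Gamma h^2$, and the nearest point projection is an orientation preserving homeomorphism onto $\Gamma(0)$. For small $h$, which we assume, one has $|s|\lesssim h^2$ and $|\mathbf n-Ds|\lesssim h$ on $\Gamma^0$, and the area elements agree up to a factor $1+O(h^2)$ [9, Section 4].

From now on, constants may also depend on $c_\Gamma$. By (2.5) and (2.12), $|\Gamma^n|\lesssim1$. Let $N$ be the last index with $t_N\le T$, and put $\mathcal E^n=\mathcal E(t_n,\Gamma^n)$. Then $\mathcal E^0\lesssim h^2$. We measure the error by
$$\mathrm{Err}^2=\max_{n\le N}\mathcal E^n+\sum_{n<N}\tau_{n+1}\|v^n-B(t_n)\|^2+\max_{n\le N}\sup_{\|f\|_{C^2(\mathbb R^3)}\le1}\Big|\int_{\Gamma^n}f-\int_{\Gamma(t_n)}f\Big|^2 .$$
The first term controls the distance and the normal, and the second controls the velocity. The third controls the surface measure. It excludes, for example, that $\Gamma^n$ collapses or covers $\Gamma(t)$ twice.

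For a smooth compactly supported field $Z$, we have
$$|Z-I_hZ|+|\nabla(Z-I_hZ)|\lesssim R_K\ \text{ on }K,\qquad\text{hence}\qquad\|Z-I_hZ\|_1\lesssim\eta. \tag{4.1}$$
Indeed, $|Z-I_hZ|\lesssim h_K\le R_K$. For the gradient, subtract an affine Taylor polynomial from $Z$. The remainder has values $O(h_K^2)$ and gradient $O(h_K)$, and the barycentric coordinates have gradients at most $h_K/(2|K|)$.

We treat both schemes together. For (2.4), we set $\tilde\varphi^n=\varphi^n$ and $M_n=\eta_n^2$. On $\Gamma^n$, define
$$b^n=I_hB(t_n),\qquad z^n=v^n-b^n,\qquad q_n=\tau_{n+1}|z^n|_n^2,\qquad\Lambda_n^2=\mathcal E^n+M_n+\varepsilon^{2k},$$
with $q_{-1}=0$. The increment of the error is
$$w^n=X^{n+1}-\Phi_{t_n,t_{n+1}}(X^n)=\tau_{n+1}(\tilde z^n+y^n),\qquad y^n=\tilde b^n-\frac{\Phi_{t_n,t_{n+1}}(X^n)-X^n}{\tau_{n+1}} .$$
Norms of quantities with index $n$ are taken on $\Gamma^n$. For $\varepsilon\le1$, we have $\varepsilon\|\varphi\|_1^2\le2|\varphi|_n^2$ on $S_h$. Together with $\tau_{n+1}\le\varepsilon$ and (2.9), this gives
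$$\|w^n\|_1^2\lesssim q_n+q_{n-1}+\tau_{n+1}^2\|y^n\|_1^2. \tag{4.2}$$

**Lemma 4.1.** *Let $\varepsilon$ be sufficiently small. For the scheme (2.8), assume also that $R_K\le1$ on $\Gamma^n$. Then*
$$\tau_{n+1}\|z^n\|_1\lesssim(\mathcal E^n)^{1/2}+\tau_{n+1}^{1/2}\Lambda_n. \tag{4.3}$$
*If moreover $\|w^n\|_1\le c_0$, then*
$$\begin{aligned}\mathcal E^{n+1}-\mathcal E^n\le{}&-\tau_{n+1}\langle z^n,\tilde z^n\rangle_n+\frac{7\tau_{n+1}^2}{8\varepsilon}a_n(\tilde z^n,\tilde z^n)\\&+C\tau_{n+1}\Lambda_n|\tilde z^n|_n+C\tau_{n+1}\big(\Lambda_n^2+\|y^n\|_1^2\big).\end{aligned} \tag{4.4}$$

*Proof.* We drop the index $n$ and write $\|\cdot\|_a$ for the norm of $a$. Let $Z$ be smooth and compactly supported, and let $\varphi\in S_h$. Then
$$a(\xi I_hZ,\varphi)=m(I_hZ,\varphi)=(Z,\varphi)+O(\Lambda\|\varphi\|_a). \tag{4.5}$$
For the $L^2$ part of $m$, this follows from (4.1) and $\eta^2\le M$. The additional term in (2.6) is at most $CM^{1/2}\|\varphi\|_a$ by the Cauchy–Schwarz inequality, since $R_K\le1$ implies $|\nabla I_hZ|\lesssim1$.

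By (4.1), (3.7) and (4.5),
$$a((1-\xi)I_hZ,\varphi)=\varepsilon(\nabla I_hZ,\nabla\varphi)=-\varepsilon\,a(\xi I_hZ^\Delta,\varphi)+O(\Lambda\|\varphi\|_a).$$
That is,
$$\|(1-\xi)I_hZ+\varepsilon\xi I_hZ^\Delta\|_a\lesssim\Lambda.$$
We use this with $Z=B$ and, if $k=2$, again with $Z=B^\Delta$. The operators $\xi$ and $1-\xi$ are commuting contractions in $\|\cdot\|_a$, and $\|\xi I_hZ\|_a\lesssim1+\Lambda$ by (4.5). Using (1.3) when $k=2$, we obtain
$$\|(1-\xi V(\xi))b\|_a=\|(1-\xi)^kb\|_a\lesssim\varepsilon^k+\Lambda\lesssim\Lambda. \tag{4.6}$$

Since $m(b,\varphi)=\langle\xi V(\xi)b,\varphi\rangle$, the estimates (4.5) and (4.6) give $(B,\varphi)=\langle b,\varphi\rangle+O(\Lambda\|\varphi\|_a)$. With (3.6) and (2.3), we arrive at the error equation
$$\mathcal E'(\varphi)=-\langle z,\varphi\rangle+O(\Lambda\|\varphi\|_a)\qquad\forall\varphi\in S_h. \tag{4.7}$$
Taking $\varphi=z$ and using (3.5), we get $\|z\|_a\lesssim(\mathcal E/\varepsilon)^{1/2}+\Lambda$. This implies (4.3), because $\|z\|_1\le\varepsilon^{-1/2}\|z\|_a$ and $\tau_{n+1}\le\varepsilon$.

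For (4.4), we apply Lemma 3.4 to $w=\tau_{n+1}(\tilde z+y)$. We evaluate $\mathcal E'(\tilde z)$ by (4.7) and bound $\mathcal E'(y)$ by (3.5). The remaining terms satisfy
$$\tfrac34\|\nabla w\|^2+C\|w\|^2\le\tau_{n+1}^2\Big(\tfrac78\|\nabla\tilde z\|^2+C\|\tilde z\|^2+C\|y\|_1^2\Big).$$
The first two terms in the bracket sum to at most $\frac7{8\varepsilon}a(\tilde z,\tilde z)$ once $C\varepsilon\le\frac78$. ∎

**Lemma 4.2.** *Let $h\le\Theta\le1$, and suppose that $\varepsilon\le1$ and $\|w^n\|_1\le c_0$ at all steps. If*
$$\max_{n\le N}\mathcal E^n+\sum_{n<N}\Big(q_n+\tau_{n+1}\big(\|y^n\|_1^2+\eta_n^2\big)\Big)\lesssim\Theta^2,$$
*then $\sum_{n<N}\|w^n\|\lesssim\Theta$ and $\mathrm{Err}\lesssim\Theta$.*

*Proof.* The Cauchy–Schwarz inequality and (2.9) give $\sum\|w^n\|\lesssim\Theta$, and (4.2) gives $\sum\|w^n\|_1^2\lesssim\Theta^2$. The velocity term in $\mathrm{Err}$ is bounded by means of (4.1).

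For the last term, fix $n$ and $f$. Set $Z=f\zeta(t_n)$ and
$$Z_j=\operatorname{cof}(D\Phi_{t_j,t_n})^T\,Z\circ\Phi_{t_j,t_n},\qquad 0\le j\le n.$$
These fields are bounded in $C^2$, and $r_{Z_{j+1}}(\Phi_{t_j,t_{j+1}}(X^j))=r_{Z_j}(X^j)$. Lemma 3.3, applied on the surfaces $\Phi_{t_j,t_{j+1}}(\Gamma^j)$, therefore gives
$$|r_Z(X^n)-r_{Z_0}(X^0)|\lesssim\sum_{j<n}\big(\|w^j\|+\|w^j\|_1^2\big)\lesssim\Theta.$$
Moreover,
$$r_Z(X^n)=\int_{\Gamma^n}f+O(\mathcal E^n),\qquad r_{Z_0}(X^0)=\int_{\Gamma(0)}Z_0\cdot\nu+O(h)=\int_{\Gamma(t_n)}f+O(h).$$
The claim follows. ∎

### 4.1. The first order scheme

**Theorem 4.3.** *For Dziuk's scheme (2.4) with arbitrary steps, with or without subdivisions, we have*
$$\mathrm{Err}^2\le C\Big(h^2+\sum_{n<N}\tau_{n+1}\big(\tau_{n+1}^2+\eta_n^2\big)\Big), \tag{4.8}$$
*where $C$ depends only on the exact flow and on $c_\Gamma$. Moreover,*
$$\mathrm{Err}\le C(h+\tau) \tag{4.9}$$
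*in each of the following cases.*

*(i) No subdivision is made, and all angles of $\Gamma^0,\dots,\Gamma^{N-1}$ are at least $\alpha>0$. Then $C$ depends also on $\alpha$.*

*(ii) Before each step, the triangles are subdivided, if necessary, until $\eta_n\le C_1h$. Then $C$ depends also on $C_1$.*

*Proof.* Put
$$\Theta_n^2=h^2+\sum_{j<n}\tau_{j+1}(\tau_{j+1}^2+\eta_j^2).$$
By (2.5), $\mathrm{Err}\lesssim1$. So it suffices to prove (4.8) when $\Theta_N$ is small. All steps are then small too. We show by induction that
$$\mathcal E^n+\frac1{16}\sum_{j<n}q_j\le Ce^{Ct_n}\Theta_n^2. \tag{4.10}$$
From (4.1) we have $\|y^n\|_1\lesssim\eta_n+\tau_{n+1}$. If (4.10) holds at level $n$, then (4.3) gives $\|w^n\|_1\lesssim\Theta_N$, and hence $\|w^n\|_1\le c_0$. For this scheme, the first two terms on the right of (4.4) sum to $-q_n/8$. By Young's inequality,
$$\mathcal E^{n+1}+\frac1{16}q_n\le(1+C\tau_{n+1})\mathcal E^n+C\tau_{n+1}\big(\tau_{n+1}^2+\eta_n^2\big).$$
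The constants here do not depend on the one in (4.10), so the induction closes. Lemma 4.2 now gives (4.8).

Case (ii) follows at once. The required subdivision always exists, since cutting every triangle into four congruent ones halves $\eta$.

In case (i), we may assume that $h+\tau$ is small. The angle condition makes $\eta_n$ equivalent to $\mu_n=(\sum_Kh_K^4)^{1/2}$, and $\mu_0\lesssim h$. Since $B$ is Lipschitz, the image $K'$ of a triangle $K\subset\Gamma^n$ satisfies
$$h_{K'}\le\big(1+C\tau_{n+1}+\tau_{n+1}|\nabla z^n|_K\big)h_K .$$
We square this and use the inverse inequality on $K$ to find
$$h_{K'}^2\le(1+C\tau_{n+1})h_K^2+C\tau_{n+1}\|z^n\|_{L^2(K)}+C\tau_{n+1}^2\|\nabla z^n\|^2_{L^2(K)} .$$
Taking the $\ell^2$ norm over all triangles gives
$$\mu_{n+1}\le(1+C\tau_{n+1})\mu_n+C(\tau_{n+1}q_n)^{1/2}+Cq_n.$$
As long as $\Theta_n$ is small, this recursion and (4.10) yield $\eta_n\lesssim\Theta_n$. Therefore
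$$\Theta_{n+1}^2\le(1+C\tau_{n+1})\Theta_n^2+\tau_{n+1}\tau^2.$$
By induction, $\Theta_N\lesssim h+\tau$, which proves (4.9). ∎

### 4.2. The second order scheme

For (2.8), the quality of the mesh is part of the conclusion.

**Theorem 4.4.** *There are $c,C>0$, depending only on the exact flow and on $c_\Gamma$, such that for all $h\le c$ and $\tau\le c$ the scheme (2.8) satisfies*
$$\mathrm{Err}\le C(h+\tau^2),\qquad\max_{n\le N}\ h^2\sum_{K\subset\Gamma^n}d_K^{10}\le C. \tag{4.11}$$
*For $n\le N$, the position error $\rho^n=X^n-\Phi_{0,t_n}(X^0)$ satisfies*
$$\|\rho^n\|_{L^1(\Gamma^0)}\le C(h+\tau^2),\qquad\|\rho^n\|_{L^\infty(\Gamma^0)}\le C(h+\tau^2)^{2/7}. \tag{4.12}$$
*If in addition $\tau^2\le h$, the number of steps satisfies $N\le T/\tau+C\tau^{-2/5}$.*

*Proof.* We have $\Lambda_0^2\lesssim\lambda$. Let $n<N$, and suppose that
$$\Lambda_j^2\le C_*\lambda\quad(j\le n),\qquad\|w^j\|_1\le c_0\quad(j<n). \tag{4.13}$$
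The constant $C_*$ is fixed below. Until then, all other constants are independent of it, and $h$ and $\tau$ are small depending on $C_*$. By (2.6) and (2.7), the triangles of $\Gamma^j$, $j\le n$, satisfy
$$d_K^{10}\le C_*h^{-2},\qquad R_K\le C_*^{2/5}h^{1/5}\le1. \tag{4.14}$$
Thus Lemma 4.1 applies. Also, $|\nabla b^j|+|\nabla\tilde b^j|\lesssim1$ by (4.1) and (2.11).

We first estimate the truncation error $y^j$. For $1\le j\le n$, set $B^-(x)=B(t_{j-1},\Phi_{t_j,t_{j-1}}(x))$. Linear extrapolation of $t\mapsto B(t,\Phi_{t_j,t}(x))$ from $t_{j-1}$ and $t_j$, averaged over $[t_j,t_{j+1}]$, shows that
$$\Big\|\Big(1+\frac{\gamma_{j+1}}2\Big)B(t_j)-\frac{\gamma_{j+1}}2B^--\frac{\Phi_{t_j,t_{j+1}}-\mathrm{id}}{\tau_{j+1}}\Big\|_{C^1(\mathbb R^3)}\lesssim\tau^2 .$$
Furthermore, $B(t_{j-1},X^{j-1})=B^-(X^j-w^{j-1})$. The chain rule and Lemma 2.1 give
$$\|B^-(X^j-w^{j-1})-B^-(X^j)\|_1\lesssim\|w^{j-1}\|_1.$$
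Combining these bounds with (4.1) on $\Gamma^j$ and $\Gamma^{j-1}$, we obtain
$$\|y^j\|_1\lesssim\Lambda_j+\Lambda_{j-1}+\|w^{j-1}\|_1\quad(j\ge1),\qquad\|y^0\|_1\lesssim\Lambda_0+\tau_1. \tag{4.15}$$
From (4.3), (4.13) and (4.15) we get $\|w^n\|_1\lesssim(C_*\lambda)^{1/2}+\tau$. Hence $\|w^n\|_1\le c_0$, and (4.4) holds for all $j\le n$.

Define
$$Q_n=\sum_{j\le n}q_j,\qquad L_n=\sum_{j\le n}\tau_{j+1}\Lambda_j^2,\qquad Y_n=\sum_{j\le n}\tau_{j+1}\|y^j\|_1^2.$$
Since $\tau_1^3\le\tau^4$ and $\tau_{j+1}\le\frac32\tau_j$, the estimates (4.15) and (4.2) imply $Y_n\lesssim\lambda+L_n+\tau(Q_n+Y_n)$. For small $\tau$, this gives
$$Y_n\lesssim\lambda+L_n+\tau Q_n. \tag{4.16}$$

Next we control the mesh. In (2.11), we have $\theta_K\le1/200$ and $\theta_K\le\tau_{j+1}(C+|\nabla\tilde z^j|_K)$. The weights in $M_j$ are the same as those in $m_j$, so the Cauchy–Schwarz inequality gives
$$M_{j+1}-M_j\le C\lambda h^2\sum_Kd_K^{10}\theta_K\le C\tau_{j+1}M_j+C\tau_{j+1}M_j^{1/2}|\tilde z^j|_j. \tag{4.17}$$

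We add (4.4) and (4.17), and apply Lemma 2.1 to the sequence $z^j$. By (2.9) and Young's inequality,
$$C\tau_{j+1}\Lambda_j|\tilde z^j|_j\le0.02(q_j+q_{j-1})+C\tau_{j+1}\Lambda_j^2.$$
It follows that
$$\Lambda_{j+1}^2-\Lambda_j^2\le-0.88q_j+0.82q_{j-1}+C\tau_{j+1}\big(\Lambda_j^2+\|y^j\|_1^2\big).$$
Summing over $j$ and using (4.16), we find for small $\tau$ that
$$\Lambda_{n+1}^2+0.05\,Q_n\le C_2(\lambda+L_n),$$
where $C_2$ is also chosen so that $\Lambda_0^2\le C_2\lambda$. The same inequality holds at all earlier levels. The discrete Gronwall lemma yields $\Lambda_{n+1}^2\le C_2e^{C_2T}\lambda$. We take $C_*=C_2e^{C_2T}$, which closes the induction. We also obtain $Q_{N-1}+Y_{N-1}\lesssim\lambda$. Lemma 4.2 with $\Theta=\lambda^{1/2}$ and the bound $M_n\le C_*\lambda$ now give (4.11).

We turn to (4.12). Pointwise, $|\rho^{j+1}|\le(1+C\tau_{j+1})|\rho^j|+|w^j|$. The initial triangles have area at most $h^2$, so
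$$\|w^j\|_{L^1(\Gamma^0)}\le\Big(\sum_{K\subset\Gamma^j}\frac{h^4}{|K|}\Big)^{1/2}\|w^j\|\le\Big(h^2\sum_{K\subset\Gamma^j}d_K\Big)^{1/2}\|w^j\|\lesssim\|w^j\|.$$
The $L^1$ bound follows from Lemma 4.2.

On each triangle, $|\nabla_{\Gamma^0}X^n|\lesssim d_K$. By (4.11), $\nabla_{\Gamma^0}\rho^n$ is therefore bounded in $L^{10}(\Gamma^0)$. Since $\Gamma^0$ is uniformly bi-Lipschitz to $\Gamma(0)$, Morrey's inequality bounds the Hölder seminorm of $\rho^n$ with exponent $4/5$. If $\beta=\max|\rho^n|$, then $|\rho^n|\ge\beta/2$ on a disc of radius comparable to $\min\{\beta^{5/4},1\}$. Hence $\min\{\beta^{7/2},\beta\}\lesssim h+\tau^2$, which gives the $L^\infty$ bound.

It remains to count the steps when $\tau^2\le h$, so that $\lambda\le2h^2$. Since $|\nabla b^n|\lesssim1$, a capped step has $\tau_{n+1}\|\nabla z^n\|_{L^\infty}\ge1/1200$ for small $\tau$. By (4.14), every triangle satisfies $h^{11/5}\lesssim|K|$. For a capped step, therefore,
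$$\frac{\tau}{\tau_{n+1}}\,h^{11/5}\lesssim\tau_{n+1}\varepsilon\|\nabla z^n\|^2\le2q_n .$$
As $Q_{N-1}\lesssim h^2$, we conclude that
$$\sum_{\text{capped}}\frac{\tau}{\tau_{n+1}}\lesssim h^{-1/5}\le\tau^{-2/5}.$$
The steps shorter than $\tau$ split into runs. Each run begins with the first step or with a capped step, and then grows by the factor $3/2$. A run that begins with $\tau_j$ has at most $1+\log_{3/2}(\tau/\tau_j)\lesssim\tau/\tau_j$ steps. An uncapped first step has $\tau/\tau_1=\tau^{-1/3}$. So there are $O(\tau^{-2/5})$ short steps, and at most $T/\tau$ steps of full length. ∎

*Remark 4.5.* The order $h$ in (4.9) and (4.11) is the order of the interpolation error for the normal. By (4.12), the surfaces produced by (2.8) also converge in the Hausdorff distance. With $\tau=h^{1/2}$, the scheme reaches $\mathrm{Err}=O(h)$ in $O(h^{-1/2})$ steps. The correction $V(\xi)=2-\xi$ is what permits this: with $V\equiv1$, the term $\varepsilon^2$ in (4.6) would be $\varepsilon$.

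## 5. Concluding remarks

We have applied the correction $\xi\mapsto\xi(2-\xi)$ of [14] to the operator that stabilizes Dziuk's scheme, and we have estimated the relative area by testing with increments. The resulting linear scheme uses piecewise linear elements on a fixed triangulation and converges with order $O(h+\tau^2)$ for smooth flows of closed surfaces of any genus. The same argument shows that Dziuk's original scheme converges with order $O(h+\tau)$ unless its angles degenerate, and that subdivision removes this exception. We give no bound on the number of triangles that subdivision may create.

The results are theoretical, and we report no computations. The constants in (2.6) and (2.8) were chosen to keep the proofs short and would need tuning in practice. Two questions are left open: whether the angles in (2.4) can degenerate while the flow is smooth, and whether the analysis extends to the scheme of Barrett, Garcke and Nürnberg [3], whose mass form does not control the tangential velocity.
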